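\documentclass{amsart}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\Lie}{\mathfrak{lie}}
\newcommand{\Tr}{\mathfrak{tr}}
\newcommand{\Ass}{{\rm Ass}}
\newcommand{\TAut}{{\rm TAut}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ch}{{\rm ch}}
\renewcommand{\div}{{\rm div}}
\renewcommand{\k}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[]{On the extent of triviality of the Kashiwara-Vergne problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


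\begin{abstract}
Alekseev and Torossian showed that for quadratic Lie algebras the first
Kashiwara-Vergne (KV) equation implies the trace equation. We determine how far
this implication extends. It holds for a finite dimensional Lie algebra if and
only if the adjoint and coadjoint modules have the same composition factors.
For the universal problem, the quadratic theorem leaves about $2^{n-1}/n$ trace
conditions in degree $n$. We show that the true number of independent conditions
is $2^{n+1}/(n(n+1))+O(c^n)$ with $c<2$. The main step is to prove that the
degree $n$ part of the KV Lie algebra $\krv_2$ has dimension $O(c^n)$.
\end{abstract}

\maketitle

We work over a field $\k$ of characteristic zero. Write $\Lie_2\subset\Ass_2$
for the free Lie algebra and the free associative algebra on $x,y$, both
completed by degree, and put $\ch(x,y)=\ln(e^xe^y)$. A superscript $(n)$
indicates the homogeneous part of degree $n$. Witt's formula gives
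$\ell_n=\dim\Lie_2^{(n)}=2^n/n+O(2^{n/2})$. For $\alpha\in\Ass_2$ with constant
term $\varepsilon(\alpha)$, define right and left partial derivatives by
$$
\alpha=\varepsilon(\alpha)+(\partial_x\alpha)x+(\partial_y\alpha)y
=\varepsilon(\alpha)+x(\partial'_x\alpha)+y(\partial'_y\alpha).
$$

Let $\tr:\Ass_2\to\Tr_2$ be the projection onto cyclic words. The
anti-involution $\tau$ of $\Ass_2$ which acts as $-1$ on $\Lie_2$ descends to
$\Tr_2$. We denote its $(-1)$-eigenspace there by $\Tr_2^-$, and put
$\Tr_2^{quad}=\Tr_2/\Tr_2^-$. In degree $n$, the dimensions of $\Tr_2$ and
$\Tr_2^-$ are asymptotic to $2^n/n$ and $2^{n-1}/n$.

A pair $u=(a,b)$ of Lie series acts as the tangential derivation
$u(x)=[x,a]$, $u(y)=[y,b]$, and its divergence is
$\div(u)=\tr(x\,\partial_xa+y\,\partial_yb)$. Let $\s^{(n)}$ be the space of
pairs of degree $n$ with $[x,a]+[y,b]=0$, and put
$$
W^{(n)}=\div(\s^{(n)}),\qquad
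k_n=\dim\ker\big(\div:\s^{(n)}\to\Tr_2^{(n)}\big).
$$
For $n\geq2$, the degree $n$ part of the Kashiwara-Vergne Lie algebra $\krv_2$
of \cite{AT} consists of the $u\in\s^{(n)}$ whose divergence is a multiple of
$\tr((x+y)^n-x^n-y^n)$. Its dimension is therefore $k_n$ or $k_n+1$.

The following problem was posed in \cite{KV}.

\vskip 0.2cm

{\bf Kashiwara-Vergne problem}: Construct $A,B\in\Lie_2$ satisfying
\begin{equation}\label{kv1}
(1-\exp(-\ad_x))A+(\exp(\ad_y)-1)B=x+y-\ch(y,x)
\end{equation}
and
\begin{equation}\label{kv2}
\div(A,B)=\frac12\,\tr\big(f(x)+f(y)-f(\ch(x,y))\big),
\end{equation}
with $f(x)=x/(e^x-1)-1+x/2$.

\vskip 0.2cm

The {\em error} of a solution of \eqref{kv1} is the left side of \eqref{kv2}
minus the right side. An identity in $\Tr_2$ {\em holds on} a finite dimensional
Lie algebra $\g$ if it is true, degree by degree, when $x,y$ are replaced by
$\ad_X,\ad_Y$ for arbitrary $X,Y\in\g$ and $\tr$ by the trace on $\g$.

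The KV problem was solved in \cite{AM}, and by means of Drinfeld associators in
\cite{AT}. For quadratic Lie algebras there were earlier solutions
\cite{V,AMquad}. Alekseev and Torossian \cite{ATquad} explained them by showing
that every solution of \eqref{kv1} satisfies \eqref{kv2} in $\Tr_2^{quad}$, and
hence on every quadratic Lie algebra. Rouvi\`ere \cite{R} adapted their method
to obtain a simple solution for solvable Lie algebras.

Little is known in high degree about the part of \eqref{kv2} which does not
follow from \eqref{kv1}. It is conjectured in \cite{AT} that, in degrees at
least two, $\krv_2$ equals the Grothendieck-Teichm\"uller Lie algebra $\grt_1$.
This has been checked by computer up to degree 16 \cite{AHT} and up to degree 29
\cite{NW}. The Lie algebra $\grt_1$ is now known to be free on generators of
degrees $3,5,7,\dots$ (see \cite{Brown,OAI,W}). However, the upper bound for
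$\grt_1$ rests on the pentagon equation, which is not known to follow from the
KV equations. We know of no earlier bound for $\dim\krv_2^{(n)}$ of smaller
order than the trivial one, $2^n/n^2$.

The two theorems below determine the range of the result of \cite{ATquad},
first among Lie algebras and then among trace conditions.

\begin{theorem}\label{THM1}
For a finite dimensional Lie algebra $\g$, the following are equivalent:
\begin{itemize}
\item[(i)] Every solution of \eqref{kv1} satisfies \eqref{kv2} on $\g$.
\item[(ii)] Every solution of \eqref{kv1} satisfies \eqref{kv2} on $\g$ with $f$
replaced by some power series, which may depend on the solution.
\item[(iii)] $\tr_\g(\ad_X^n)=0$ for all $X\in\g$ and all odd $n$.
\item[(iv)] The $\g$-modules $\g$ and $\g^*$ have the same composition factors,
counted with multiplicity.
\end{itemize}
\end{theorem}

Besides quadratic Lie algebras, condition (iv) covers all nilpotent Lie
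algebras, the Euclidean and Poincar\'e algebras, and every semidirect product of
a semisimple Lie algebra with a self-dual module. It fails for the
two-dimensional non-abelian Lie algebra and for $\mathfrak{sl}_3\ltimes\k^3$.

\begin{theorem}\label{THM2}
Let $n\geq2$. As $(A,B)$ runs over the solutions of \eqref{kv1} which satisfy
\eqref{kv2} in degrees less than $n$, the degree $n$ part of the error runs over
a vector space of dimension $r_n=2\ell_n-\ell_{n+1}-k_n$. Moreover,
$k_n=O(c^n)$ with $c=1.99997$. In particular,
$$
r_n=\frac{2^{n+1}}{n(n+1)}+O(c^n),\qquad \dim\krv_2^{(n)}=O(c^n).
$$
\end{theorem}

Thus \cite{ATquad} disposes of about half of the scalar conditions in the degree
$n$ part of \eqref{kv2}, whereas the proportion which really remains is
asymptotic to $2/n$. The upper bound for $r_n$ is a dimension count. The
difficult part is the matching lower bound, that is, the estimate for $k_n$.

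\begin{remark}
We do not determine $k_n$ exactly. Let $d_n=\dim\grt_1^{(n)}$, which grows at
the exponential rate $1.3247\ldots$. The conjecture of \cite{AT} is equivalent
to $k_n=d_n$ for even $n$ and $k_n=d_n-1$ for odd $n\geq3$, and it is not proved
here. The inclusion $\grt_1\subset\krv_2$ of \cite{AT} gives $k_n\geq d_n-1$.
So the growth rate of $k_n$ lies between $1.3247$ and $1.99997$.
\end{remark}

We begin by describing the set of errors, using the following facts from
\cite{AT}. Let $\TAut_2$ be the group of exponentials of tangential derivations,
where pairs $(a,b)$ are normalized to have no term $x$ in $a$ and no term $y$ in
$b$. The divergence integrates to a map $j:\TAut_2\to\Tr_2$ satisfying
$j(FF')=j(F)+F\cdot j(F')$. There exist $F\in\TAut_2$ and a power series $h$
such that
\begin{equation}\label{F}
F(x+y)=\ch(x,y),\qquad j(F)=\tr\big(h(x)+h(y)-h(\ch(x,y))\big).
\end{equation}
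We fix such an $F$.

\begin{proposition}\label{errors}
The set of errors of solutions of \eqref{kv1} is
$W=F\cdot\prod_{n\geq1}W^{(n)}$. Hence $\Tr_2/W$ is the largest quotient of
$\Tr_2$ in which \eqref{kv1} implies \eqref{kv2}.
\end{proposition}

\begin{proof}
For $u=(a,b)$, the Leibniz rule gives
$$
u(e^xe^y)=e^x\big((1-\exp(-\ad_x))a+(\exp(\ad_y)-1)b\big)e^y.
$$
So the differences of solutions of \eqref{kv1} are the pairs $u$ with
$u(\ch(x,y))=0$. Since the KV problem has a solution, the errors are exactly the
divergences of these pairs.

The pairs $(x,0),(0,y)\in\s^{(1)}$ contribute $\tr(x)$ and $\tr(y)$, which are
fixed by $F$. The normalized pairs with $u(\ch(x,y))=0$ are the conjugates
$u=FvF^{-1}$ of the normalized pairs $v\in\prod_n\s^{(n)}$. Differentiating
$j(F\exp(tv)F^{-1})$ at $t=0$ gives
$$
\div(u)=F\cdot\div(v)-u\cdot j(F).
$$
The last term vanishes by \eqref{F}, because $u$ annihilates $\tr\,h(x)$,
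$\tr\,h(y)$ and $\ch(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
Let $\cN\subset\Tr_2$ be the space of elements which vanish on $\g$. It is
graded by the degrees in $x$ and in $y$. It is also stable under substitution of
Lie series for $x$ and $y$, and hence under $F^{\pm1}$.

By the Poincar\'e-Birkhoff-Witt (PBW) theorem, an enveloping algebra is spanned
by powers of Lie elements, and the odd powers span the $(-1)$-eigenspace of
$\tau$. So (iii) implies $\Tr_2^-\subset\cN$. Proposition 2 of \cite{ATquad}
states that $W^{(n)}\subset\Tr_2^-$. Together with Proposition \ref{errors},
this shows that (iii) implies (i). Clearly (i) implies (ii).

Assume (ii), and let $n=2k+1\geq5$. Put $y_i=\ad_x^iy$. A telescoping sum shows
that
$$
v=\Big(-\sum_{i=0}^{k-1}(-1)^i[y_i,y_{2k-1-i}],\ y_{2k}\Big)
$$
belongs to $\s^{(n)}$. Its divergence is $\tr(x^{2k}y)$ plus terms of degree two
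in $y$. By Proposition \ref{errors} and (ii), $F\cdot\div(v)$ is congruent
modulo $\cN$ to $\tr(\phi(\ch(x,y))-\phi(x)-\phi(y))$ for some series $\phi$.
Applying $F^{-1}$ and taking the degree $n$ part, we find $\lambda\in\k$ with
$$
\div(v)-\lambda\,\tr((x+y)^n-x^n-y^n)\in\cN.
$$
Evaluate the components of degrees one and three in $y$ at $Y=X$. They give
$(1-n\lambda)\tr_\g(\ad_X^n)=0$ and $\lambda\binom n3\tr_\g(\ad_X^n)=0$. Hence
$\tr_\g(\ad_X^n)=0$ for all odd $n\geq5$. By the Vandermonde determinant,
opposite eigenvalues of $\ad_X$ have equal multiplicities. This gives (iii).

Finally, if $\chi$ is the character of the $U\g$-module $\g$, then the character
of $\g^*$ is $\chi\circ\tau$. By PBW, the two agree if and only if (iii) holds.
In characteristic zero, two finite dimensional modules have the same character
if and only if they have the same composition factors. So (iii) is equivalent to
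(iv).
\end{proof}

We turn to Theorem \ref{THM2}. Since $F$ acts trivially on lowest degree terms,
Proposition \ref{errors} identifies the space in the theorem with $W^{(n)}$. The
map $(a,b)\mapsto[x,a]+[y,b]$ is onto $\Lie_2^{(n+1)}$, so
$\dim\s^{(n)}=2\ell_n-\ell_{n+1}$. This gives the formula for $r_n$, and it
remains to bound $k_n$.

Let $U=\k\langle x,y\rangle$, with the coproduct $\Delta$ for which $x$ and $y$
are primitive. Define $\mu:U\to U$ on a word as the sum, over all pairs of equal
adjacent letters, of the word obtained by deleting one letter of the pair. The
next proposition is a known way of rewriting the divergence, compare
\cite{Kuno,HR,NW}. We include the proof.

\begin{proposition}\label{mu}
Let $n\geq2$, and let $(a,b)\in\s^{(n)}$ have zero divergence. Then $a$ is
determined by $b$, and
\begin{equation}\label{eq:mu}
\mu(b)+\partial_yb=0.
\end{equation}
\end{proposition}

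\begin{proof}
The first claim holds because $\ad_x$ is injective on $\Lie_2^{(n)}$.

Put $\Gamma=ax+by=xa+yb$. The coefficient $\Gamma[w]$ of a word $w$ in $\Gamma$
is invariant under rotation of $w$. For $w$ of length $n$, let $w^{[i]}$ be $w$
with its $i$th letter doubled. The coefficient of $w$ in
$(\partial_xa)x+(\partial_yb)y$ is $\Gamma[w^{[n]}]$. Summing over the rotations
of $w$, we see that $\div(a,b)=0$ implies $\sum_{i=1}^n\Gamma[w^{[i]}]=0$. Now
take $w=vy$. The terms with $i<n$ add up to the coefficient of $v$ in $\mu(b)$,
and the last term is the coefficient of $v$ in $\partial_yb$.
\end{proof}

We will bound the solutions of \eqref{eq:mu} through their leading terms in the
filtration by powers of an ideal $(P)$, where $P$ is a Lie polynomial.
Contracting two adjacent copies of $P$ leaves behind a recognizable word $\pi$.
We show that a leading term contains at least as many copies of $\pi$ as it has
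gaps of a certain kind between copies of $P$. Words with this property are
exponentially rare. A filtration by the number of occurrences of a chosen
element is also used in the bound for $\grt_1$ in \cite{OAI}, although that
argument is otherwise different. The use of non-overlapping leading words is
standard, see \cite{Anick}.

Order words of equal length lexicographically, with $x<y$. With $y_i=\ad_x^iy$
as before, put
$$
P=[[y_3,y_2],y_1],\qquad \beta=x^3yx^2yxy,\qquad \pi=x^3yx^2y^2x^6yxy.
$$
Their degrees are $9$, $9$ and $17$. Call a word {\em reduced} if it does not
contain $\beta$. Let $I\subset U$ be the two-sided ideal generated by $P$. Then
$H=U/I$ is the enveloping algebra of the graded Lie algebra $\m$ with generators
$x,y$ and the relation $P=0$. Finally, put
$$
\omega=(\partial_xP)\,x\,(\partial'_xP)+(\partial_yP)\,y\,(\partial'_yP).
$$
This is the part of $\mu(PP)$ in which the pair of equal letters straddles the
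two factors.

\begin{proposition}\label{marker}
\begin{itemize}
\item[(a)] In any word, the occurrences of $\beta$ and of $\pi$ are pairwise
disjoint.
\item[(b)] The reduced words form a basis of $H$. The map
$h_0\otimes\dots\otimes h_m\mapsto h_0Ph_1\cdots Ph_m$ is an isomorphism
$H^{\otimes(m+1)}\to I^m/I^{m+1}$.
\item[(c)] If $w,w'$ are reduced, then so is $w\pi w'$. In $H$, the element
$w\omega w'$ equals $-2w\pi w'$ plus a combination of larger reduced words.
\end{itemize}
\end{proposition}

\begin{proof}
Both $\beta$ and $\pi$ begin with $x^3yx^2$ and end with $y$. So a proper suffix
of one of them which is also a prefix of one of them must begin with $x^3y$. The
only proper suffix beginning with $x^3y$ is the suffix $x^3yxy$ of $\pi$, and it
is not a prefix. Also, $x^3yx^2$ occurs in $\pi$ only at the beginning, and
$\beta$ is not a prefix of $\pi$. This proves (a).

The smallest word of $Q=[y_3,y_2]$ is $x^3yx^2y$, with coefficient $1$. The
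words of $y_1Q$ begin with $xy$ or $yx$. Hence the two smallest words of
$P=Qy_1-y_1Q$ are $\beta$ and $\gamma=x^3yx^2y^2x$, with coefficients $1$ and
$-1$.

By (a), every word factors uniquely as $w_0\beta w_1\cdots\beta w_m$ with all
$w_i$ reduced. The product $w_0Pw_1\cdots Pw_m$ equals this word plus larger
words, so these products form a basis of $U$. Expanding each factor $h_i$ of
$h_0Ph_1\cdots Ph_m$ in this basis shows that $I^m$ is spanned by the basis
elements with at least $m$ factors $P$. This proves (b). It also shows that, in
$H$, every word is a combination of reduced words which are not smaller.

The first claim of (c) follows from (a). Since
$P=(\partial_xP)x+(\partial_yP)y$, we have in $H$
$$
\omega=(\partial_xP)\,x\,(\partial'_xP-\partial'_yP).
$$
The smallest word of $(\partial_xP)x$ is $\gamma$, with coefficient $-1$. No
word of $\partial'_xP$ begins with $x^3$. On the other hand,
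$$
\partial'_yP=-(x^3y_2+x^2y_3)\,y_1+xQ
$$
has smallest word $x^5yxy$, with coefficient $-2$. As $\gamma\,x^5yxy=\pi$, this
proves (c).
\end{proof}

The next proposition is the combinatorial core of the estimate. For a vector
space $V$, let $R_s=(\k\oplus V)^{\otimes s}$, where $\k\oplus V$ is the
commutative algebra with $V^2=0$. Grade $R_s$ by placing $V$ in degree one, and
write $v^{(j)}$ for $v\in V$ in the $j$th factor. Put
$$
o_s(v_1,\dots,v_r)=\sum_{j_1<\dots<j_r}v_1^{(j_1)}\cdots v_r^{(j_r)},
$$
with the value $1$ for $r=0$. For $i\geq-1$, let $N_{s,i}\subset R_s$ be the
ideal generated by these elements for all $r>i$ and all $v_1,\dots,v_r\in V$.

\begin{proposition}\label{ballot}
The ideal $N_{s,i}$ contains every homogeneous element of degree $q>(s+i)/2$.
\end{proposition}

\begin{proof}
The claim is trivial for $i=-1$ and for $s=0$. We let $i\geq0$ and use induction
on $s$. For $r\geq1$,
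\begin{equation}\label{rec}
o_s(v_1,\dots,v_r)=o_{s-1}(v_1,\dots,v_r)+o_{s-1}(v_1,\dots,v_{r-1})\,v_r^{(s)}.
\end{equation}
Because $V^2=0$, the last term also equals $o_s(v_1,\dots,v_{r-1})\,v_r^{(s)}$.
Hence $N_{s-1,i+1}\subset N_{s,i}$. By induction, $N_{s,i}$ contains all
elements of degree $q$ of $R_{s-1}$.

It remains to treat $\varphi\,v^{(s)}$, where $\varphi\in R_{s-1}$ has degree
$q-1$. By induction, $\varphi\in N_{s-1,i-1}$. So $\varphi$ is a sum of
homogeneous multiples of elements $o_{s-1}(v_1,\dots,v_r)$ with $r\geq i$. By
\eqref{rec},
$$
o_{s-1}(v_1,\dots,v_r)\,v^{(s)}\equiv-o_{s-1}(v_1,\dots,v_r,v)\pmod{N_{s,i}}.
$$
Therefore $\varphi\,v^{(s)}$ is congruent to an element of degree $q$ of
$R_{s-1}$, and so lies in $N_{s,i}$.
\end{proof}

We now introduce the system of equations to which \eqref{eq:mu} will be reduced.
Fix integers $s\geq k\geq0$. For $J\subset\{1,\dots,s\}$, let $\bar J$ denote
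either $J$ or $J\cup\{s+1\}$, with the same choice for all $J$. For a Hopf
algebra $C$, put
$$
E(C)=\bigoplus_{|J|=k}C^{\otimes\bar J}.
$$
For $j\in J$, let $\varepsilon_j:C^{\otimes\bar J}\to
C^{\otimes(\bar J\setminus\{j\})}$ be the counit at the place $j$. For
$j\notin J$, let $\varepsilon_j$ be zero on this summand. Using Sweedler's
notation $\Delta h=\sum h'\otimes h''$, define
$$
\rho(h_1\otimes\dots\otimes h_l)=
\sum h'_1\cdots h'_l\otimes(h''_1\otimes\dots\otimes h''_l).
$$
The system, for $b\in E(C)$, is
\begin{equation}\label{model}
\rho(b)=1\otimes b,\qquad \sum_{j=1}^s\varepsilon_j(b)=0.
\end{equation}

We need it for a degeneration of $H$. Filter $\m$, and hence $H$, by giving
weight one to $x$ and $y$ and weight two to all elements of $\m$ of higher
degree. By PBW, $\gr H=U\h$ as Hopf algebras, where $\h=\gr\m$. In $\h$, the
bracket $[x,y]$ is non-zero and all elements of degree at least two are central.

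The graded dual of $U\h$ is the algebra $\cO$ of polynomial functions on the
pro-unipotent group $G=\exp\h$. We have $\cO=\k[\xi,\eta,\zeta]\otimes\cA$. Here
$\xi(g),\eta(g),\zeta(g)$ are the coefficients of $x,y,[x,y]$ in $\ln g$, and
$\cA$ is the polynomial algebra in a fixed set of homogeneous coordinates of
degree at least three. The functions $\xi$ and $\eta$ are additive, all elements
of $\cA[\xi,\eta]$ are invariant under conjugation, and
\begin{equation}\label{heis}
\zeta(hgh^{-1})=\zeta(g)+\langle h,g\rangle,\qquad
\langle h,g\rangle=\xi(h)\eta(g)-\eta(h)\xi(g).
\end{equation}
Call a monomial of $\cO$ {\em good} if it lies in $\xi\eta\cA$.

We regard $b\in E(U\h)$ as a linear form on $\bigoplus_J\cO^{\otimes\bar J}$
which vanishes for $|J|\neq k$. A monomial of this space consists of a set $J$
and a monomial of $\cO$ at each place of $\bar J$. Its {\em good places} are the
$j\in J$ which carry a good monomial.

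\begin{proposition}\label{key}
Let $p=s-k$. If a solution $b\in E(U\h)$ of \eqref{model} vanishes on all
monomials with at most $p$ good places, then $b=0$.
\end{proposition}

\begin{proof}
Write the elements of $\cO^{\otimes\bar J}$ as functions of $(g_i)_{i\in\bar J}$,
and let $\Pi_J$ be the ordered product of these variables. For $\phi\in\cO$ and
$\varphi\in\cO^{\otimes\bar J}$, define
$$
T_\phi(\varphi)=\sum_{j\leq s,\ j\notin J}\phi(h_jg_jh_j^{-1})\,\varphi,
\qquad h_j=\prod_{i\in J,\ i<j}g_i,
$$
where the $j$th term lies in the summand indexed by $J\cup\{j\}$. The two
equations \eqref{model} say that $b(\phi(\Pi_J)\varphi)=\phi(1)b(\varphi)$ and
that $b\circ T_1=0$. Since $h_jg_jh_j^{-1}=\Pi_{J\cup\{j\}}\Pi_J^{-1}$, they
imply
$$
b(T_\phi(\varphi))=b\big(T_1(\phi(\Pi_J^{-1})\varphi)\big)=0.
$$

Next, let $\phi_1,\dots,\phi_r\in\cA[\xi,\eta]$ with $r\geq1$. Define an
operator $S_r$ which fills $r$ vacant places:
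$$
S_r(\varphi)=\sum_{j_1,\dots,j_r}\ \prod_{l=1}^r\phi_l(g_{j_l})
\prod_{l=2}^r\Big(\sum_{l'<l,\ j_{l'}<j_l}\langle g_{j_{l'}},g_{j_l}\rangle\Big)
\,\varphi.
$$
The outer sum is over distinct places $j_1,\dots,j_r\leq s$ outside $J$. We
claim that
$$
S_1=T_{\phi_1},\qquad S_r=T_{\zeta\phi_r}S_{r-1}-S_{r-1}T_{\zeta\phi_r}.
$$
The first equality holds because $\phi_1$ is invariant under conjugation. By
\eqref{heis}, when $T_{\zeta\phi_r}$ fills the place $j$, it multiplies by
$$
\phi_r(g_j)\Big(\zeta(g_j)+\sum_i\langle g_i,g_j\rangle\Big),
$$
where $i$ runs over the places to the left of $j$ which are already filled.These include those of $j_1,\dots,j_{r-1}$ lying to the left of $j$ if $S_{r-1}$
is applied first, and not otherwise. This proves the second equality. By
induction, $b\circ S_r=0$.

Given monomials $\alpha_1,\dots,\alpha_r\in\cA$, we choose
$\phi_1=\eta\alpha_1$, $\phi_r=\xi\alpha_r$, and $\phi_l=\alpha_l$ for $1<l<r$.
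(If $r=1$, we choose $\phi_1=\xi\eta\alpha_1$.) Expand $S_r$, and consider a
term in which all $r$ new places are good. Each $g_{j_l}$ then has total degree
two in $\xi,\eta$, so each of $1,\dots,r-1$ occurs exactly once as an index
$l'$. Since $l'<l$, this forces $l'=l-1$ in every factor, and so
$j_1<\dots<j_r$. Starting from $l=2$, the $l$th factor must then contribute
$\xi(g_{j_{l-1}})\eta(g_{j_l})$. Therefore, with $v_l=\xi\eta\alpha_l$,
\begin{equation}\label{chain}
S_r(\varphi)=\sum_{j_1<\dots<j_r}v_1(g_{j_1})\cdots v_r(g_{j_r})\,\varphi+\cdots,
\end{equation}
where the omitted terms have fewer than $r$ new good places.

Suppose that $b\neq0$. Among the monomials on which $b$ does not vanish, choose
one, $M$, with the least number $q$ of good places. By hypothesis, $q>p$. In
$M$, exactly $p+q$ of the places $1,\dots,s$ are vacant or good. Consider the
monomials which are vacant or good at these places and agree with $M$ elsewhere.
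They span a copy of $R_{p+q}$, with $V=\xi\eta\cA$.

Let $\varphi\in R_{p+q}$ have degree $q-r$. By the minimality of $q$, the form
$b$ vanishes on the omitted terms of \eqref{chain}. Hence
$b(o_{p+q}(v_1,\dots,v_r)\varphi)=0$. So $b$ vanishes on the degree $q$ part of
$N_{p+q,0}$. But $q>(p+q)/2$, so this part contains $M$ by Proposition
\ref{ballot}. This is a contradiction.
\end{proof}

Consider tuples $(w_0,\dots,w_m)$ with $m\geq0$, where $w_i$ is a reduced word
for even $i$ and a monomial of $\cO$ for odd $i$. The degree of such a tuple is
$9m+\sum_i\deg w_i$. Let $p$ be the total number of occurrences of $\pi$ in the
entries of even index, and let $q$ be the number of odd $i<m$ for which $w_i$ is
good. We call the tuple {\em admissible} if $q\leq p$.

\begin{proposition}\label{reduction}
The dimension of the space of Lie polynomials of degree $n$ satisfying
\eqref{eq:mu} is at most the number of admissible tuples of degree $n$.
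\end{proposition}

\begin{proof}
We pass to leading terms with respect to four filtrations in turn. None of these
steps changes the dimension of the space.

{\em First step.} Let $b\in I^m$ be a Lie polynomial satisfying \eqref{eq:mu},
and let $b_1\in H^{\otimes(m+1)}$ be its class modulo $I^{m+1}$. We number the
tensor factors from $0$ to $m$. For $m\leq1$ all tuples are admissible, and they
are as numerous in each degree as a basis of $H^{\otimes(m+1)}$. So we may
assume that $m\geq2$.

Apply $\mu+\partial_y$ to a basis element $w_0Pw_1\cdots Pw_m$. Every term
leaves at least $m-1$ factors $P$ intact, except when some $w_i$ with $0<i<m$ is
empty and the pair of equal letters straddles the two adjacent factors $P$.
Reducing \eqref{eq:mu} modulo $I^{m-1}$, we obtain
$\sum_{i=1}^{m-1}\mu_i(b_1)=0$, where
$$
\mu_i(h_0\otimes\dots\otimes h_m)=\varepsilon(h_i)\;
h_0\otimes\dots\otimes h_{i-1}\omega h_{i+1}\otimes\dots\otimes h_m.
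$$
Next, project the first factor of $\Delta b=b\otimes1+1\otimes b$ to $H$. This
projection sends $\Delta P$ to $1\otimes P$, so we obtain
$\rho(b_1)=1\otimes b_1$.

{\em Second step.} Define the {\em odd degree} of a tensor as the total degree
of its factors of odd index. Let $b_2$ be the non-zero component of $b_1$ of
least odd degree, say $e$. The map $\mu_i$ preserves the odd degree if $i$ is
odd, and raises it by $17$ if $i$ is even. Hence
\begin{equation}\label{odd}
\sum_{i\ {\rm odd}}\mu_i(b_2)=0.
\end{equation}
Now take the part of $\rho(b_1)=1\otimes b_1$ in which the first factor has
degree $d$ and the remaining tensor has odd degree $e-d$. Only $b_2$
contributes, and only through terms with $h'_i=1$ for all even $i$. Summing over
$d$, we find that $\rho(b_2)=1\otimes b_2$, where $\rho$ now acts on the factors
of odd index alone.

{\em Third step.} Put $k=\lfloor m/2\rfloor$, and expand the factors of even
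index in reduced words $w_0,w_2,\dots,w_{2k}$. We call
$w_0\pi w_2\pi\cdots\pi w_{2k}$ the {\em skeleton} of such a term, and define
skeletons in $H^{\otimes(m-1)}$ in the same way. All skeletons in $b_2$ have the
same length. Let $\sigma$ be the smallest one, and let $b_3$ be the
corresponding component of $b_2$.

Suppose that $\pi$ occurs $s$ times in $\sigma$. By Proposition \ref{marker}(a),
the tuples $(w_0,w_2,\dots,w_{2k})$ with skeleton $\sigma$ correspond to the
$k$-element subsets $J\subset\{1,\dots,s\}$, where $J$ is the set of occurrences
at which $\sigma$ is cut. Each such tuple contains $p=s-k$ occurrences of $\pi$.
Put the factors of index $1,3,\dots,2k-1$ at the places of $J$. If $m$ is odd,
put the last factor at the place $s+1$. Then $b_3$ becomes an element of $E(H)$.

This element satisfies the first equation of \eqref{model}, because $\rho$ no
longer acts on the factors of even index. By Proposition \ref{marker}(c), for
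odd $i$ the map $\mu_i$ acts as $-2$ times the counit at the corresponding
place, up to terms with larger skeleton. So the part of \eqref{odd} with
skeleton $\sigma$ is the second equation of \eqref{model}.

{\em Fourth step.} The product, coproduct and counit of $H$ respect the
filtration by weight. Hence the highest weight part of $b_3$ is a solution of
\eqref{model} in $E(U\h)$. By Proposition \ref{key}, it is determined by its
values on the monomials with at most $p$ good places. These monomials correspond
to the admissible tuples with the given $m$ and $\sigma$. Summing over $m$, $e$
and $\sigma$ gives the bound.
\end{proof}

In view of Propositions \ref{mu} and \ref{reduction}, the following count
completes the proof of Theorem \ref{THM2}.

\begin{proposition}
The number of admissible tuples of degree $n$ is $O(c^n)$, where $c=1.99997$.
\end{proposition}

\begin{proof}
Let $Z(t)$ be the sum of $2^{p-q}t^{\deg}$ over all tuples. For $t>0$, an
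admissible tuple of degree $n$ contributes at least $t^n$. So it suffices to
show that $Z(1/c)$ is finite.

By Proposition \ref{marker}(a), a word with a marked set of occurrences of
$\beta$ and $\pi$ is the same as a sequence of letters and marked copies of
$\beta$ and $\pi$. Therefore
$$
\sum_w z_1^{\#\beta}z_2^{\#\pi}t^{\deg w}=
\frac{1}{1-2t-(z_1-1)t^9-(z_2-1)t^{17}},
$$
where $\#\beta$ and $\#\pi$ count occurrences in the word $w$. Thus the Hilbert
series $\chi$ of $H$ (and of $\cO$), and the series $\chi_0$ of reduced words
weighted by $2^{\#\pi}$, are
$$
\chi=\frac1{1-2t+t^9},\qquad \chi_0=\frac1{1-2t+t^9-t^{17}}.
$$
The Hilbert series of $\cA$ is $(1-t)^2(1-t^2)\chi$. So the series of monomials
of $\cO$, with weight $1/2$ for the good ones, is
$$
\chi_1=\Big(1-\frac12\,t^2(1-t)^2(1-t^2)\Big)\chi.
$$
Separating $m=2k$ from $m=2k+1$, we obtain
$$
Z(t)=\chi_0\,(1+t^9\chi)\sum_{k\geq0}\big(t^{18}\chi_0\chi_1\big)^k.
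$$

The denominators of $\chi$ and $\chi_0$ are positive on $[0,1/c]$, and both
series have non-negative coefficients. By Pringsheim's theorem, they converge at
$t=1/c$. At this point,
$$
\frac{2t-1}{t^9}<0.0077,\qquad t^8<0.004,\qquad
1-\frac12\,t^2(1-t)^2(1-t^2)<0.977.
$$
Hence
$$
t^{18}\chi_0\chi_1<\frac{0.977}{0.9883\cdot0.9923}<1,
$$
and $Z(1/c)$ is finite.
\end{proof}

\end{document}
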